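\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\langle x\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{Ran}

\title[Threshold resonances of Pauli operators]{A Short Proof of the Decay Law for Threshold Resonances of Two-Dimensional Pauli Operators}
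\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breuer and Kova\v{r}\'{\i}k proved that a weak, effectively positive potential turns the zero modes of the two-dimensional Pauli operator into resonances, and they computed the widths. We obtain their six decay theorems, with the same hypotheses and error bounds, from one argument. The decay law follows from a pointwise lower bound on the spectral density. The threshold expansion of the resolvent, which the original proof imports, is proved here as well: we read it off from the other spin component, where a Neumann series suffices.
\end{abstract}

\maketitle

\section{\bf Introduction and outline of the main results}

\subsection{Basic set up}
Let $B={\rm curl}\,A$ be a decaying magnetic field in the plane. The Pauli operator is the direct sum of
$$
P_\pm=(i\nabla+A)^2\pm B\qquad\text{in } L^2(\R^2).
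$$
By the Aharonov-Casher theorem \cite{ac} it has zero modes when the flux $\alpha=\frac1{2\pi}\int B$ satisfies $|\alpha|>1$. Complex conjugation exchanges the two components and reverses the field, so we take $\alpha>1$. The zero modes then belong to $P_-$, and their number $N$ is the largest integer strictly below $\alpha$.

We study $H_\eps=P_-+\eps V$ as $\eps\searrow0$. As in \cite{ort,hun,jn}, a normalized zero mode $\psi$ is said to become a {\it resonance} at $x_\eps-i\gamma_\eps$, $\gamma_\eps>0$, if
\begin{equation}\label{reson}
\sup_{t>0}\big|\langle\psi,e^{-itH_\eps}\psi\rangle-e^{-it(x_\eps-i\gamma_\eps)}\big|\to0 .
\end{equation}

\subsection{Main results}
Breuer and Kova\v{r}\'{\i}k \cite{bk} established \eqref{reson} for eigenfunctions $\psi$ of the compression of $V$ to $\ker P_-$ which have a simple positive eigenvalue and satisfy a non-vanishing condition. Put
\begin{equation}\label{delta}
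\mu={\rm dist}(\alpha,\Z),\qquad
\delta_\eps=\eps^\mu\quad\text{if }\alpha\notin\Z,\qquad \delta_\eps=|\log\eps|^{-1}\quad\text{if }\alpha\in\Z .
\end{equation}
Generically the width $\gamma_\eps$ is of order $\eps^{1+\mu}$ for non-integer flux and $\eps/\log^2\eps$ for integer flux, and the left side of \eqref{reson} is $\OO(\delta_\eps)$. In \cite{bk} this takes six theorems: three regimes, each for a simple and for a degenerate eigenvalue. Theorem \ref{thm-main} below contains all six. In the two cases where \cite{bk} has the error $o(1)$, it gives $\OO(\delta_\eps)$.

The proof in \cite{bk} has two parts, and we simplify both.

\subsection*{The decay law}
Following Jensen and Nenciu \cite{jn,jn2}, the proof in \cite{bk} expands a Schur complement separately in each regime. It then passes to a Lorentzian through a chain of approximations involving oscillatory integrals, and removes the rest of the spectrum by an argument of Hunziker \cite{hun}. We keep the Schur complement, but need only its size, its imaginary part and a Lipschitz-type bound. These have the same proof in all regimes. The chain of approximations is replaced by Lemma \ref{lem-decay}, which uses only a {\it lower} bound on the spectral density. That a one-sided bound suffices for probability measures is the idea of Scheff\'e's lemma \cite{sch}. The additional point is to compare with a Lorentzian modulated by a sine, which avoids a logarithmic loss.

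\subsection*{The resolvent expansion}
The input of \cite{bk} is Kova\v{r}\'{\i}k's expansion of $(P_--z)^{-1}$ at zero \cite{ko}. It is derived there from a second order expansion of a reference resolvent, a Grushin problem, and a matching of the asymptotics of the zero modes. We do not quote it. Since $P_-=D^*D$ and $P_+=DD^*$, the commutation formula \cite{de} reduces it to a {\it first} order expansion for $P_+$. This operator obeys a Hardy inequality, so a Neumann series does the job, for integer and non-integer flux at once. The series comes from Vodev's identity \cite{vo}. That identity was applied to low energy expansions in the plane by Christiansen and Datchev \cite{cd}, and to compactly supported perturbations of the Aharonov-Bohm operator by Christiansen, Datchev and Yang \cite{cdy}; we use it in the same way.

No result of \cite{bk} or \cite{ko} is assumed. Apart from the Aharonov-Casher theorem and textbook analysis, we quote only the eigenfunction expansions of Bessel operators, stated in \eqref{hankel}.

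\subsection{Organization of the paper}
Section \ref{sec-prelim} fixes the notation and states the resolvent expansion. The main theorem is stated and proved in Section \ref{sec-res}. The expansion is proved in Section \ref{sec-exp}, with one computation on Bessel functions left to the Appendix.

\section{\bf Preliminaries and notation}\label{sec-prelim}

\subsection{Hypothesis}
The decay conditions are those of \cite{bk}.

\begin{assumption}\label{ass}
$B$ and $V$ are real, $B$ is continuous, $\alpha>1$, and for some $s>3$
$$
|B(x)|\lesssim\x^{-2s-1},\qquad |V(x)|\lesssim\x^{-2s}.
$$
\end{assumption}
We may and do take $s<7/2$.

\subsection{Notation}
We write $\x=(1+|x|^2)^{1/2}$ and $\zeta=x_1+ix_2=re^{i\theta}$, and $\partial,\bar\partial$ are the derivatives in $\zeta,\bar\zeta$. The space $L^{2,s}$ has the norm $\|\x^su\|_2$. Pairings are linear in the second entry. Constants in $\lesssim$ and $\OO(\cdot)$ do not depend on $\eps$, $t$ or the spectral parameter. We set
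$$
\Omega=\{z:\ 0<|z|<z_0,\ \im z\ge0\},\qquad \omega(z)=\big|\log|z|\big|^{-1},
$$
with $z_0$ small enough. Values at $z>0$ are limits from above. Finally, $\eta$ and $j$ are smooth real radial functions, with $\eta=0$ for $r\le\frac12$, $\eta=1$ for $r\ge1$, and $j=0$ for $r\le2$, $j=1$ for $r\ge3$.

\subsection{The gauge}
Property \eqref{reson} is gauge invariant. As in \cite{ko}, we choose a gauge close to the Aharonov-Bohm potential $A_0=\alpha r^{-2}(-x_2,x_1)$. Identifying $y\in\R^2$ with a complex number, let
$$
h(x)=-\frac1{2\pi}\int B(y)\log|x-y|\,dy,\qquad q(\zeta)=\sum_{k=1}^5\frac{\zeta^{-k}}{2\pi k}\int y^kB(y)\,dy .
$$
Put $\chi=\eta\im q$, $\Theta=h+i\chi$ and $A=(\partial_2h,-\partial_1h)+\nabla\chi$, so that $A_1+iA_2=-2i\bar\partial\Theta$. Insert
$$
\frac1{\zeta-y}=\sum_{k=0}^5\frac{y^k}{\zeta^{k+1}}+\frac{y^6}{\zeta^6(\zeta-y)}
$$
into $2\partial h=-\frac1{2\pi}\int B(y)(\zeta-y)^{-1}dy$. As $\int\langle y\rangle^{5-2s}|x-y|^{-1}dy\lesssim r^{6-2s}$, we get $\nabla(h+\alpha\log r-\re q)=\OO(r^{-2s})$. Since $h+\alpha\log r\to0$ at infinity, for $r>1$ we have
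\begin{equation}\label{gauge}
\Theta=-\alpha\log r+q+\OO(r^{1-2s}),\qquad A-A_0=\OO(r^{-2s}),\qquad {\rm div}A=0 .
\end{equation}
Both $A$ and ${\rm div}A$ are bounded. The operators
$$
D=2e^{\Theta}\,\bar\partial\, e^{-\Theta},\qquad D^*=-2e^{-\bar\Theta}\,\partial\, e^{\bar\Theta}
$$
have domain $H^1$, and $P_-=D^*D$, $P_+=DD^*$ have domain $H^2$.

\subsection{The Aharonov-Casher states}
The kernel of $P_-$ consists of the functions $p(\zeta)e^\Theta$, where $p$ is a polynomial of degree less than $N$. Let $P_0$ be the orthogonal projection onto it, and $Q=1-P_0$. The angular momenta which matter at low energy are
$$
\M=\{m\in\Z:\ \nu_m\le1\},\qquad \nu_m=|m-\alpha| .
$$
Thus $\M=\{N,N+1\}$ if $\alpha\notin\Z$, and $\M=\{N,N+1,N+2\}=\{\alpha-1,\alpha,\alpha+1\}$ if $\alpha\in\Z$. To each $m\in\M$ we attach a solution of $D\varphi_m=0$.
\begin{itemize}
\item $\varphi_N$ is the zero mode such that $\langle\varphi_N,pe^\Theta\rangle$ is the coefficient of $\zeta^{N-1}$ in $p$, whenever $\deg p<N$.
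\item For $m>N$, $\varphi_m$ is the virtual bound state of the form (polynomial)$\,\cdot\,e^\Theta$ with
\begin{equation}\label{virtual}
\varphi_m-r^{-\alpha}\zeta^{m-1}\in L^2(\{r>1\}),\qquad \lim_{\rho\to\infty}\int_{r<\rho}\bar\varphi_m\,\phi=0\quad\forall\,\phi\in\ker P_- .
\end{equation}
\end{itemize}
The difference of two solutions of \eqref{virtual} is a zero mode orthogonal to itself, so there is at most one. Existence is shown in Section \ref{ssec-proof}. For radial $B$ and $m>N$ one has $\varphi_m=\zeta^{m-1}e^h$.

\subsection{Resolvent expansion of $P_-$}
For $m\in\M$ define the functions
\begin{equation}\label{tau}
\begin{array}{lll}
g_m(\lambda)=C_m\lambda^{\nu_m-1},\quad&\tau_m(z)=-C_m(-z)^{\nu_m}/\sin\pi\nu_m\quad&\text{if }0<\nu_m<1,\\[3pt]
g_m(\lambda)=C_m,&\tau_m(z)=-C_m\,z\log(-z)/\pi&\text{if }\nu_m=1,\\[3pt]
g_m(\lambda)=\big(\lambda(\log^2\lambda+\pi^2)\big)^{-1},\quad&\tau_m(z)=\big(\pi\log(-z)\big)^{-1}&\text{if }\nu_m=0,
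\end{array}
\end{equation}
with principal branches, where
$$
C_N=\frac{\pi^2}{4^{\nu_N}\Gamma(1+\nu_N)^2},\qquad C_m=\frac1{4^{\nu_m}\Gamma(\nu_m)^2}\quad(m>\alpha).
$$
In each case $\tau_m$ is real on the negative axis, $\im\tau_m(\lambda)=\lambda g_m(\lambda)$ for $\lambda>0$, and $|z\tau_m'|\lesssim|\tau_m|\lesssim\omega$ on $\Omega$.

\begin{prop}\label{prop-exp}
Under Assumption \ref{ass}, $G(z)=Q(P_--z)^{-1}$ extends continuously to $\Omega$ with values in $\B(L^{2,s},L^{2,-s})$. There are constants $c_m\in\R$ and a symmetric $S\in\B(L^{2,s},L^{2,-s})$ such that
\begin{equation}\label{exp}
G(z)=\sum_{m\in\M}a_m(z)\proj{\varphi_m}+S+\OO(\omega(z)),\qquad a_m(z)=\frac{\tau_m(z)}{z\,(1-c_m\tau_m(z))}\,.
\end{equation}
\end{prop}

\section{\bf Resonances arising from a threshold eigenvalue}\label{sec-res}

Let $\psi\in\ker P_-$ be a normalized eigenfunction of $P_0VP_0$ with eigenvalue $\beta$. Put
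$$
w_m=\langle\varphi_m,V\psi\rangle,\qquad g(\lambda)=\sum_{m\in\M}|w_m|^2g_m(\lambda),\qquad \nu=\min\{\nu_m:\ w_m\ne0\},
$$
and
$$
\vartheta_\eps=|\log\eps|^{-1}\ \ \text{if }\nu=0,\qquad \vartheta_\eps=\eps^\nu\ \ \text{if }0<\nu<1,\qquad \vartheta_\eps=\eps|\log\eps|\ \ \text{if }\nu=1 .
$$

\begin{thm}\label{thm-main}
Let Assumption \ref{ass} hold. Suppose that $\beta$ is a simple positive eigenvalue of $P_0VP_0$ and that some $w_m$ is non-zero. Then for small $\eps>0$ there are
$$
x_\eps=\beta\eps\big(1+\OO(\vartheta_\eps)\big),\qquad\gamma_\eps=\eps^2g(x_\eps)
$$
such that
\begin{equation}\label{main}
\sup_{t>0}\big|\langle\psi,e^{-itH_\eps}\psi\rangle-e^{-it(x_\eps-i\gamma_\eps)}\big|\lesssim\delta_\eps .
\end{equation}
The same bound holds if $\gamma_\eps$ is multiplied by any positive factor $1+\OO(\delta_\eps)$.
\end{thm}

For $1<\alpha\le2$ we have $\psi=e^\Theta/\|e^h\|_2$ and $w_N=\beta/\|e^h\|_2$. So besides Assumption \ref{ass}, the only hypothesis is then $\beta=\langle\psi,V\psi\rangle>0$.

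\begin{rem}\label{rem-compare}
The theorem specializes as follows. Theorem numbers refer to the arXiv version of \cite{bk}.

(i) If $\alpha\notin\Z$ and $\alpha'=\alpha-N$, then \eqref{main} holds with error $\eps^\mu$ and
$$
\gamma_\eps=\Big(\frac{\pi^2|w_N|^2\beta^{\alpha'-1}}{4^{\alpha'}\Gamma(1+\alpha')^2}\,\eps^{1+\alpha'}+\frac{4^{\alpha'-1}|w_{N+1}|^2\beta^{-\alpha'}}{\Gamma(1-\alpha')^2}\,\eps^{2-\alpha'}\Big)\big(1+\OO(\eps^\nu)\big).
$$
This gives Theorems 3.1 and 4.3 of \cite{bk}. There each term of $g$ carries a denominator of size $1+\OO(\eps^\mu)$, which the last sentence of Theorem \ref{thm-main} allows.

(ii) If $\alpha\in\Z$ and $w_\alpha\ne0$, then
$$
\gamma_\eps=\frac{\eps\,|w_\alpha|^2}{\beta\log^2\eps}\big(1+\OO(|\log\eps|^{-1})\big).
$$
This gives Theorems 3.10 and 4.5 of \cite{bk}.

(iii) If $\alpha\in\Z$ and $w_\alpha=0$, then $x_\eps=\beta\eps(1+\OO(\eps|\log\eps|))$ and
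$$
\gamma_\eps=\frac{\eps^2}4\big(|w_{\alpha+1}|^2+\pi^2|w_{\alpha-1}|^2\big).
$$
This gives Theorems 3.16 and 4.6 of \cite{bk}, with $\OO(|\log\eps|^{-1})$ in place of $o(1)$.

In \cite{bk} the vectors entering the widths are specified through the singular terms of the resolvent expansion. Those terms are unique, so they are the ones in \eqref{exp}. In particular, the vectors called $\psi/\|e^h\|_2$, $\varphi$, $\varphi_2$ and $\varphi_1$ (modulo $\varphi_2$) in \cite[Props.~2.3, 2.5]{bk} correspond to our $\varphi_N$, $\varphi_{N+1}$, $\varphi_\alpha$ and $\varphi_{\alpha+1}$.
\end{rem}

\subsection{Survival probability}
Let $\ell(y)=\gamma/\big(\pi(y^2+\gamma^2)\big)$ be the Lorentzian of width $\gamma>0$.

\begin{lem}\label{lem-decay}
Let $\sigma$ be a probability measure on $\R$, and let $\delta\ge0$, $d>0$, $b\in[-1/d,1/d]$. Suppose that
$$
d\sigma(y)\ \ge\ \ell(y)\big(1+by-\delta-y^2/d^2\big)\,dy\qquad\text{on }(-d,d).
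$$
Then $\big|\int e^{-ity}d\sigma(y)-e^{-\gamma|t|}\big|\le2\delta+7\gamma/d$ for all $t\in\R$.
\end{lem}

\begin{proof}
Put
$$
p(y)=\ell(y)(1+\sin by),\qquad k(y)=\ell(y)\big(\delta+2\min\{y^2/d^2,1\}\big).
$$
Then $\int p=1$ and $\int k\le\delta+8\gamma/(\pi d)$. The measure $d\sigma-(p-k)\,dy$ is non-negative: on $(-d,d)$ because $|\sin u-u|\le u^2$, and elsewhere because $p\le k$ there. Its mass is $\int k$. Hence the Fourier transforms of $\sigma$ and $p$ differ by at most $2\int k$. Finally,
$$
\int e^{-ity}p(y)\,dy=e^{-\gamma|t|}+\frac1{2i}\big(e^{-\gamma|t-b|}-e^{-\gamma|t+b|}\big),
$$
and the last term has modulus at most $\gamma|b|\le\gamma/d$.
\end{proof}

\subsection{The Schur complement}
Fix $0<c<\beta/2$ such that $P_0VP_0$ has no other eigenvalue within distance $2c$ of $\beta$. Let
$$
\Omega_\eps=\{z:\ |z-\beta\eps|\le c\eps,\ \im z\ge0\},\qquad J_\eps=\Omega_\eps\cap\R .
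$$
With $P_1=P_0-\proj\psi$, define on $\Omega_\eps$ the effective potential
$$
W(z)=V+VP_1\,(z/\eps-P_1VP_1)^{-1}P_1V .
$$
If $N=1$, then $W=V$. In all cases $W$ is symmetric for real $z$, and $\|W\|+\eps\|W'\|\lesssim1$ in $\B(L^{2,-s},L^{2,s})$. From \eqref{tau} and \eqref{exp} we have on $\Omega_\eps$
\begin{equation}\label{small}
\eps|a_m|+\eps^2|a_m'|\lesssim|\tau_m(\eps)|\lesssim\delta_\eps,\qquad \eps\|G\|\lesssim\delta_\eps .
\end{equation}
So for small $\eps$ the functions
$$
f_0=V\psi,\qquad f(z)=(1+\eps WG)^{-1}f_0\in L^{2,s},\qquad\Sigma(z)=\langle f_0,G(z)f(z)\rangle
$$
are well defined and continuous on $\Omega_\eps$. We claim that for $z\in\Omega_\eps$ with $\im z>0$,
\begin{equation}\label{schur}
\langle\psi,(H_\eps-z)^{-1}\psi\rangle=\frac1{F(z)},\qquad F(z)=\beta\eps-z-\eps^2\Sigma(z).
\end{equation}
The left side is non-zero. Let $F$ be its reciprocal and $\phi=F\,(H_\eps-z)^{-1}\psi$. Then $\phi=\psi+P_1\phi+Q\phi$ and $(P_--z)\phi+\eps V\phi=F\psi$. Project this equation onto $\psi$, $\ran P_1$ and $\ran Q$, using $P_1V\psi=0$:
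$$
F=\beta\eps-z+\eps\langle f_0,Q\phi\rangle,\qquad (z/\eps-P_1VP_1)P_1\phi=P_1VQ\phi,\qquad Q\phi=-\eps GV\phi .
$$
The last two equations give $V\phi=f_0+WQ\phi=f_0-\eps WGV\phi$, that is, $V\phi=f$. The first one is then \eqref{schur}.

\begin{lem}\label{lem-sigma}
For small $\eps$ and $\lambda,\lambda'\in J_\eps$,
\begin{align}
\eps|\Sigma(\lambda)|&\lesssim\vartheta_\eps,\label{S1}\\
\im\Sigma(\lambda)&=g(\lambda)\big(1+\OO(\delta_\eps)\big),\label{S2}\\
\eps^2|\Sigma(\lambda')-\Sigma(\lambda)|&\lesssim\delta_\eps\big(|\lambda'-\lambda|+\eps^2g(\lambda)\big).\label{S3}
\end{align}
\end{lem}

\begin{proof}
On $J_\eps$ the function $\eps g$ is of order $\eps^\nu$ if $\nu>0$, and of order $\log^{-2}\eps$ if $\nu=0$. Also $\mu\le\nu\le1-\mu$. Hence
\begin{equation}\label{scales}
\vartheta_\eps^2\lesssim\eps g\lesssim\vartheta_\eps\lesssim\delta_\eps,\qquad\omega(\eps)\lesssim\delta_\eps\, g .
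\end{equation}
Only the indices with $w_m\neq0$ contribute singular terms to $Gf_0$, so $\eps\|Gf_0\|\lesssim\vartheta_\eps$. Therefore
$$
f-f_0=-(1+\eps WG)^{-1}\eps WGf_0=\OO(\vartheta_\eps),\qquad \eps Gf=\OO(\vartheta_\eps),
$$
which proves \eqref{S1}.

Since $f_0=f+\eps WGf$ and $W$ is symmetric, $\im\Sigma=\im\langle f,Gf\rangle$. The operator $S$ does not contribute to this, so
$$
\im\Sigma=\sum_{m\in\M}\im a_m\,\big|w_m+\OO(\vartheta_\eps)\big|^2+\OO(\omega(\eps)),\qquad\im a_m=\frac{g_m}{|1-c_m\tau_m|^2}\,.
$$
The terms with $w_m\ne0$ add up to $g\,(1+\OO(\delta_\eps))$. The remaining terms are $\OO(\delta_\eps\vartheta_\eps^2/\eps+\omega(\eps))$, which is $\OO(\delta_\eps g)$ by \eqref{scales}. This proves \eqref{S2}.

By \eqref{exp} and \eqref{small}, both $\eps G$ and $\eps WG$ change between $\lambda$ and $\lambda'$ by at most
$$
\OO\big(\delta_\eps|\lambda'-\lambda|/\eps+\eps\,\omega(\eps)\big).
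$$
Both are small in norm, so the same bound holds for the change of $\eps\Sigma=\langle f_0,\eps G(1+\eps WG)^{-1}f_0\rangle$. With \eqref{scales} this is \eqref{S3}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
By \eqref{S1} the continuous function $\re F$ changes sign on $J_\eps$, and any of its zeros $x_\eps$ satisfies $x_\eps=\beta\eps(1+\OO(\vartheta_\eps))$. Fix one, and put $\gamma=\gamma_\eps=\eps^2g(x_\eps)$. By \eqref{S2}, $F(x_\eps)=-i\gamma(1+\OO(\delta_\eps))$. By \eqref{S3}, therefore,
$$
F(x_\eps+y)=-(y+i\gamma)\big(1+\OO(\delta_\eps)\big)\qquad\text{if }x_\eps+y\in J_\eps .
$$
In particular $1/F$ is continuous on $\Omega_\eps$. By \eqref{schur}, Stieltjes inversion and \eqref{S2}, the spectral measure of $H_\eps-x_\eps$ in the state $\psi$ has, inside $J_\eps-x_\eps$, the density
$$
\frac{\eps^2\im\Sigma(x_\eps+y)}{\pi\,|F(x_\eps+y)|^2}=\ell(y)\,\frac{g(x_\eps+y)}{g(x_\eps)}\,\big(1+\OO(\delta_\eps)\big).
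$$
On $J_\eps$ we have $\eps|g'|+\eps^2|g''|\lesssim g(x_\eps)$. By Taylor's formula, Lemma \ref{lem-decay} applies with $b=g'(x_\eps)/g(x_\eps)$, with $\delta=\OO(\delta_\eps)$, and with $d$ a small fixed multiple of $\eps$. Since $\gamma/\eps\lesssim\delta_\eps$ by \eqref{scales}, we obtain \eqref{main}. The last assertion follows from $\sup_{t>0}|e^{-\gamma t}-e^{-\gamma't}|\le|\log(\gamma/\gamma')|$.
\end{proof}

\begin{rem}[\bf Anomalous magnetic moment]
For $V=B$ and $1<\alpha\le2$ we have $\beta=\|(i\nabla+A)\psi\|_2^2$, which is positive because $|\psi|$ is not constant. So the theorem applies to $(i\nabla+A)^2-(1-\eps)B$, the case treated in \cite[Sec.~3.4]{bk}.
\end{rem}

\section{\bf The resolvent at the threshold}\label{sec-exp}

Let $\X$ be the Hilbert space with norm $(\|\x^{-s}u\|_2^2+\|\x^{-s}\nabla u\|_2^2)^{1/2}$, and let $\X^*\subset H^{-1}$ be its antidual. We regard $R(z)=(P_+-z)^{-1}$ as an element of $\B(\X^*,\X)$.

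\subsection{The operator $P_+$ at zero energy}
We first prove the Hardy inequality
\begin{equation}\label{hardy}
\|u\|_\X\lesssim\|D^*u\|_2,\qquad u\in H^1 .
\end{equation}
Inequalities of this kind, and the comparison of $e^h$ with a power of $\x$, appear in \cite{fak,frk}. Let $D_1$ be the operator $D$ with $\Theta$ replaced by $h_1=-\alpha\log\x$. Its field is $B_1=2\alpha\x^{-4}$, so $D_1D_1^*\ge2B_1$. The function $e^{\bar\Theta-h_1}$ and its reciprocal are bounded and Lipschitz, and $D_1^*e^{\bar\Theta-h_1}=e^{\bar\Theta-h_1}D^*$. Hence $\|\x^{-2}u\|_2\lesssim\|D^*u\|_2$. The gradient is then controlled by $\|(i\nabla+A)u\|_2^2=\|D^*u\|_2^2-\int B|u|^2$, and \eqref{hardy} follows.

Let $f\in\X^*$ and $z,z'<0$. From \eqref{hardy} and $\|D^*R(z)f\|_2^2\le\langle f,R(z)f\rangle$ we see that the increasing function $\langle f,R(z)f\rangle$ is $\OO(\|f\|_{\X^*}^2)$. By the spectral theorem,
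$$
\|D^*(R(z)-R(z'))f\|_2^2\le|\langle f,(R(z)-R(z'))f\rangle| .
$$
Thus, as $z\nearrow0$, $D^*R(z)f$ converges in $L^2$ and $R(z)f$ converges in $\X$. The strong limit $R_\circ\in\B(\X^*,\X)$ is symmetric, and
\begin{equation}\label{Rzero}
P_+R_\circ f=f,\qquad D^*R_\circ f\in L^2\ominus\ker D .
\end{equation}
The commutation formula reads $D^*R(z)D=1+z(P_--z)^{-1}$. Letting $z\nearrow0$ gives $D^*R_\circ D=Q$, and so
\begin{equation}\label{susy}
G(z)=z^{-1}D^*\Delta(z)D,\qquad\Delta(z):=R(z)-R_\circ .
\end{equation}
Here $D:L^{2,s}\to\X^*$ and $D^*:\X\to L^{2,-s}$ are bounded. It therefore suffices to expand $\Delta$ to first order.

\subsection{The reference operator}
On $\R^2\setminus\{0\}$ let $D_0=2r^{-\alpha}\bar\partial\, r^\alpha$ and
$$
L=D_0D_0^*=(i\nabla+A_0)^2=-\partial_r^2-r^{-1}\partial_r+r^{-2}(i\partial_\theta+\alpha)^2 .
$$
For $m\in\M$ the following functions solve $Lu_m=0$, where $\gamma_E$ is Euler's constant:
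$$
u_N=-\frac{r^{\nu_N}e^{iN\theta}}{2\pi},\qquad u_m=-\frac{r^{\nu_m}e^{im\theta}}{2\nu_m}\ \ (m>\alpha),\qquad u_\alpha=-\Big(\log\frac r2+\gamma_E\Big)e^{i\alpha\theta}\ \ (\alpha\in\Z).
$$
They are normalized so that
\begin{equation}\label{Du}
D_0^*u_N=0,\qquad D_0^*u_m=r^{-\alpha}\zeta^{m-1}\quad(m>N).
\end{equation}
We make $L$ self-adjoint by taking the Friedrichs extension in each angular momentum channel $m\ne\alpha$. In the channel $m=\alpha$, if it exists, we impose the boundary condition $u={\rm const}\cdot u_\alpha+o(1)$ at $r=0$. Put $R_0(z)=\eta(L-z)^{-1}\eta$.

Call an operator-valued function $E$ {\it regular} if it is continuous on $\Omega$ and $E(z)=z\,(E_1+\OO(\omega(z)))$ for some constant $E_1$. We write $\simeq$ for equality up to a regular function. Two facts will be used:
\begin{itemize}
\item[(a)] a regular function stays regular when multiplied by a continuous function of the form ${\rm const}+\OO(\omega)$;
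\item[(b)] $\tau_m\tau_n$ is regular for $m\ne n$.
\end{itemize}
Fact (a) is clear. For (b), note that by \eqref{tau} such a product is either a multiple of $z$ or $\OO(z^2\log^2|z|)$.

\begin{lem}\label{lem-ab}
Let $\tau={\rm diag}(\tau_m)_{m\in\M}$, and let $U:\C^\M\to\X$ have the columns $\eta u_m$. There is $R_0(0)\in\B(\X^*,\X)$ such that, in this space,
$$
\Delta_0(z):=R_0(z)-R_0(0)\simeq U\tau(z)U^* .
$$
\end{lem}

The proof is in the Appendix.

\subsection{Proof of Proposition \ref{prop-exp}}\label{ssec-proof}
\underline{The Neumann series}. By \eqref{gauge}, $T=Lj-jP_+$ is a first order operator whose coefficients are supported in $r\ge2$ and are $\OO(r^{-2s})$. So $T,T^*\in\B(\X,\X^*)$. For $z$ in the resolvent sets, $(L-z)jR(z)=j+TR(z)$, whence
$$
jR(z)=(L-z)^{-1}(j+TR(z)),\qquad R(z)j=(j+R(z)T^*)(L-z)^{-1}.
$$
Insert $1=(1-j^2)+j^2$ in the middle of $R(z)-R(z')=(z-z')R(z)R(z')$. This gives Vodev's identity
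$$
R(z)-R(z')=(z-z')R(z)(1-j^2)R(z')+(j+R(z)T^*)\big(R_0(z)-R_0(z')\big)(j+TR(z')),
$$
first on $L^{2,s}$ and by density on $\X^*$. Let $z'\nearrow0$, substitute $R(z)=R_\circ+\Delta$, and put $X=j+TR_\circ\in\B(\X^*)$. We obtain
$$
\Delta\,\big[1-T^*\Delta_0X-z(1-j^2)R_\circ\big]=X^*\Delta_0X+zR_\circ(1-j^2)R_\circ .
$$
By Lemma \ref{lem-ab} the bracket is $1+\OO(\omega)$, so it is invertible for small $z$. Thus $\Delta$ extends continuously to $\Omega$. By (a),
$$
\Delta\simeq X^*U\tau U^*X\,(1-T^*U\tau U^*X)^{-1}=X^*U\,\tau(1-Y\tau)^{-1}\,U^*X,\qquad Y:=U^*XT^*U .
$$
Let $Y_0={\rm diag}(c_m)$ be the diagonal part of the constant matrix $Y$. Then
$$
\tau(1-Y\tau)^{-1}-\tau(1-Y_0\tau)^{-1}=(1-\tau Y_0)^{-1}\,\tau(Y-Y_0)\tau\,(1-Y\tau)^{-1},
$$
which is regular by (a) and (b). Now \eqref{susy} gives \eqref{exp}, with $\varphi_m$ replaced by $\widetilde\varphi_m=D^*X^*\eta u_m$.

\underline{Symmetry}. We have $T^*\eta u_m=-P_+ju_m$. With $v=ju_m$ this gives
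$$
c_m=\langle v,(L-P_+)v\rangle-\langle v,Lv\rangle+\langle P_+v,R_\circ P_+v\rangle .
$$
The first term is real because $L-P_+$ is symmetric with rapidly decaying coefficients. The second is real because $Lv$ has compact support and $v$ has a real radial part. The third is real because $R_\circ$ is symmetric. For $z<0$ the numbers $a_m(z)$ are therefore real and $G(z)$ is symmetric. Hence $S$ is symmetric.

\underline{The vectors}. It remains to show that
$$
\widetilde\varphi_m=D^*v-D^*R_\circ P_+v
$$
equals $\varphi_m$. By \eqref{Rzero}, $D\widetilde\varphi_m=0$. So $e^{-\Theta}\widetilde\varphi_m$ is entire, and it is a polynomial since $\widetilde\varphi_m\in L^{2,-s}$. Again by \eqref{Rzero}, $\widetilde\varphi_m-D^*v$ lies in $L^2$ and is orthogonal to $\ker D$. By \eqref{gauge}, $D^*v=D_0^*u_m+\OO(r^{1-2s})$ at infinity. In view of \eqref{Du}, $\widetilde\varphi_N$ is a zero mode, and for $m>N$ the first condition in \eqref{virtual} holds.

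For a zero mode $\phi=pe^\Theta$, Green's formula and \eqref{gauge} give, as $\rho\to\infty$,
$$
\int_{r<\rho}\overline{D^*v}\,\phi=-\int_{r=\rho}\bar u_m\,\zeta\,\phi\,d\theta=-\rho^{-\alpha}\int_{r=\rho}\bar u_m\,\zeta\,p\,e^{q}\,d\theta+o(1).
$$
The Laurent series of $\zeta pe^q$ has no power above $\zeta^N$, and its coefficient at $\zeta^N$ is that of $p$ at $\zeta^{N-1}$. The limit is therefore this coefficient if $m=N$, and zero if $m>N$. These are the defining properties of $\varphi_m$. \qed

\appendix
\section{\bf Proof of Lemma \ref{lem-ab}}

On $[0,\infty)$ the operator $L$ is absolutely continuous, with spectral density
\begin{equation}\label{hankel}
\E(\lambda)=\frac1{4\pi}\sum_{m\in\Z}\proj{e_m},\qquad
e_m=e^{im\theta}\begin{cases}J_{\nu_m}(t),&m\ne\alpha,\\[3pt]
\dfrac{\pi Y_0(t)-J_0(t)\log\lambda}{(\log^2\lambda+\pi^2)^{1/2}},&m=\alpha,\end{cases}
\end{equation}
where $t=\sqrt\lambda\,r$. Its only other spectrum is an eigenvalue at $-1$ when $\alpha\in\Z$. This is the Hankel transform together with its variant for a logarithmic boundary condition; see \cite{dr}. From \cite{wat} we use, for $\nu\geq 0$,
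$$
|J_\nu(t)|\le t^a\ \ (0\le a\le\nu),\qquad 2J_\nu'=J_{\nu-1}-J_{\nu+1},\qquad (t^{-\nu}J_\nu)'=-t^{-\nu}J_{\nu+1}.
$$
The bound follows from $|J_\nu|\le1$ and $|J_\nu(t)|\le(t/2)^\nu/\Gamma(\nu+1)$. Integration by parts gives
\begin{equation}\label{ell}
\|\eta u\|_\X\lesssim\|u\|_{L^{2,-s}(r>1/2)}+\|Lu\|_{L^{2,-s}(r>1/2)} .
\end{equation}
Since $s>3$, the function $r^2(1+|\log r|)$ belongs to $L^{2,-s}$.

\underline{The density}. We claim that for $0<\lambda\le\frac12$
\begin{equation}\label{K}
\eta\E(\lambda)\eta=\frac\lambda\pi\sum_{m\in\M}g_m(\lambda)\proj{\eta u_m}+\lambda K(\lambda),\qquad\|K\|+\lambda\|K'\|\lesssim\omega(\lambda)^2,
\end{equation}
in $\B(\X^*,\X)$. Different channels are orthogonal in $\X$, so it is enough to estimate each of them, uniformly in $m$.

Let $m\notin\M$ and $a=\min_{n\notin\M}\nu_n\in(1,2]$. Then $|e_m|+|\lambda\partial_\lambda e_m|\le2\lambda^{a/2}r^a$. As $Le_m=\lambda e_m$, \eqref{ell} gives $\|\eta e_m\|_\X+\lambda\|\eta\,\partial_\lambda e_m\|_\X\lesssim\lambda^{a/2}$. The contribution to $\|K\|+\lambda\|K'\|$ is $\OO(\lambda^{a-1})$.

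Let $m\in\M$, and write $e_m=-2(\lambda g_m)^{1/2}\,u_m(\lambda)$. The constants in \eqref{tau} are such that
$$
u_m(\lambda)=\Gamma(1+\nu_m)(2/t)^{\nu_m}J_{\nu_m}(t)\,u_m\quad(m\ne\alpha),\qquad u_\alpha(\lambda)=-\big(Z(t)+J_0(t)\log r\big)e^{i\alpha\theta}.
$$
Here $Z(t)=\frac\pi2Y_0(t)-J_0(t)\log t$ is even and entire, with $Z(0)=\gamma_E-\log2$ and $|Z'(t)|\lesssim t$ for $t>0$. In both cases
$$
u_m(0)=u_m,\qquad |\partial_\lambda u_m(\lambda)|\lesssim\lambda^{-\nu_m/2}\,r^2(1+|\log r|).
$$
Using $Lu_m(\lambda)=\lambda u_m(\lambda)$ and \eqref{ell}, we get $\|\eta\,\partial_\lambda u_m(\lambda)\|_\X\lesssim\lambda^{-\nu_m/2}$, and so $\|\eta(u_m(\lambda)-u_m)\|_\X\lesssim\lambda^{1-\nu_m/2}$. The contribution to $\|K\|+\lambda\|K'\|$ is $\OO(g_m\lambda^{1-\nu_m/2})=\OO(\omega(\lambda)^2)$. This proves \eqref{K}.

\underline{The resolvent}. By elliptic regularity and interpolation, $\eta$ maps the form domain of $L$ boundedly into $H^1$. Hence the spectrum outside $[0,\frac12]$ contributes to $R_0(z)$ a $\B(\X^*,\X)$-valued function holomorphic near zero. By Cauchy's formula in the disc $|z|<\frac12$ slit along the positive axis,
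$$
\frac1\pi\int_0^{1/2}\frac{\lambda g_m(\lambda)}{\lambda-z}\,d\lambda-\tau_m(z)
$$
is holomorphic near zero as well. The remaining term is
$$
\int_0^{1/2}\frac{\lambda K}{\lambda-z}\,d\lambda=\int_0^{1/2}K\,d\lambda+z\int_0^{1/2}\frac K\lambda\,d\lambda+z\int_0^{1/2}\frac{zK}{\lambda(\lambda-z)}\,d\lambda .
$$
It is continuous on $\Omega$ by the Plemelj-Privalov theorem, as $K$ is locally Lipschitz. We must show that the last integral is $\OO(\omega(z))$. By \eqref{K}, the region $\lambda<|z|/2$ contributes $\OO(\omega(z))$ and the region $\lambda>2|z|$ contributes $\OO(\omega(z)^2)$. On $[|z|/2,2|z|]$ subtract from $K(\lambda)/\lambda$ its value at $\lambda=|z|$. Since $|\lambda-|z||\le|\lambda-z|$ and $\int_{|z|/2}^{2|z|}(\lambda-z)^{-1}d\lambda$ is bounded, this region also contributes $\OO(\omega(z)^2)$. \qed

\begin{thebibliography}{99}

\bibitem{ac} Y.~Aharonov, A.~Casher: Ground state of a spin-$\frac12$ charged particle in a two-dimensional magnetic field. {\it Phys. Rev. A} {\bf 19} (1979) 2461--2462.

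\bibitem{bk} J.~Breuer, H.~Kova\v{r}\'{\i}k: Resonances at the threshold for Pauli operators in dimension two. {\it Ann. Henri Poincar\'e} {\bf 25} (2024) 2839--2875; arXiv:2304.06289.

\bibitem{cd} T.~J.~Christiansen, K.~Datchev: Low energy resolvent expansions in dimension two. arXiv:2312.13446.

\bibitem{cdy} T.~J.~Christiansen, K.~Datchev, M.~Yang: Low energy resolvent asymptotics of the multipole Aharonov-Bohm Hamiltonian. arXiv:2408.03233.

\bibitem{de} P.~Deift: Applications of a commutation formula. {\it Duke Math. J.} {\bf 45} (1978) 267--310.

\bibitem{dr} J.~Derezi\'nski, S.~Richard: On Schr\"odinger operators with inverse square potentials on the half-line. {\it Ann. Henri Poincar\'e} {\bf 18} (2017) 869--928.

\bibitem{fak} L.~Fanelli, H.~Kova\v{r}\'{\i}k: Quantitative Hardy inequality for magnetic Hamiltonians. arXiv:2401.09963.

\bibitem{frk} R.~L.~Frank, H.~Kova\v{r}\'{\i}k: Lieb-Thirring inequality for the 2D Pauli operator. arXiv:2404.09926.

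\bibitem{hun} W.~Hunziker: Resonances, metastable states and exponential decay laws in perturbation theory. {\it Comm. Math. Phys.} {\bf 132} (1990) 177--188.

\bibitem{jn} A.~Jensen, G.~Nenciu: The Fermi golden rule and its form at thresholds in odd dimensions. {\it Comm. Math. Phys.} {\bf 261} (2006) 693--727.

\bibitem{jn2} A.~Jensen, G.~Nenciu: On the Fermi golden rule: degenerate eigenvalues. In: {\it Perspectives in Operator Algebras and Mathematical Physics}, Theta, Bucharest, 2008.

\bibitem{ko} H.~Kova\v{r}\'{\i}k: Spectral properties and time decay of the wave functions of Pauli and Dirac operators in dimension two. {\it Adv. Math.} {\bf 398} (2022) 108244.

\bibitem{ort} A.~Orth: Quantum mechanical resonance and limiting absorption: the many body problem. {\it Comm. Math. Phys.} {\bf 126} (1990) 559--573.

\bibitem{sch} H.~Scheff\'e: A useful convergence theorem for probability distributions. {\it Ann. Math. Statist.} {\bf 18} (1947) 434--438.

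\bibitem{vo} G.~Vodev: Semi-classical resolvent estimates and regions free of resonances. {\it Math. Nachr.} {\bf 287} (2014) 825--835.

\bibitem{wat} G.~N.~Watson: {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
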